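\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title{Lifting inequalities for the $cd$-index of a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehrenborg conjectured that a linear inequality for the $cd$-index of
Gorenstein* lattices remains valid when it is multiplied on both sides
by suitable $cd$-monomials. For lattices that are Gorenstein* over
$\FF_2$, we prove this for the lower bounds on the numbers of atoms and
coatoms, and for all inequalities of degree at most three. We also
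prove the one-sided lifts of the lower bounds on all flag $h$-numbers.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{E} Ehrenborg gives a method for turning a linear inequality
between the flag numbers of polytopes into inequalities for polytopes
of higher dimension. His proof depends on convexity, and he conjectures
that the result holds for all Gorenstein* lattices. We prove several
cases of this conjecture for a class of lattices that contains the face
lattices of all strongly regular spheres, shellable or not.

Let $\Lambda$ be a finite graded lattice of rank $n+1$, with rank
function $\rho$. It is {\em Gorenstein*} over a field if the order
complex of each open interval $(\sigma,\tau)$ has the homology of a
sphere of dimension $\rho(\tau)-\rho(\sigma)-2$. A lattice that is
Gorenstein* over $\FF_2$ is also Gorenstein* over $\RR$. The main
examples come from regular cell decompositions of spheres in which two
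closed cells meet in a closed cell or not at all.

For $S\subseteq\{1,\ldots,n\}$, let $f_S$ be the number of chains in
$\Lambda$ with set of ranks $S$, and define the flag $h$-numbers by
$f_S=\sum_{T\subseteq S}h_T$. Put $\Psi_\Lambda=\sum_S h_S w_S$, where
$w_S$ is the word of length $n$ in non-commuting variables $a,b$ that
has $b$ exactly in the positions $S$. For a Gorenstein* lattice,
$\Psi_\Lambda$ is a polynomial in $c=a+b$ and $d=ab+ba$, called the
{\em $cd$-index} \cite{BK}. We write $[w]$ for the coefficient of a
$cd$-monomial $w$ in $\Psi_\Lambda$. These coefficients are
non-negative by a theorem of Karu \cite{K}. Ehrenborg and Karu
\cite{EK} proved Stanley's conjecture that they are smallest for the
Boolean lattice. For polytopes this had been shown by Billera and
Ehrenborg \cite{BE}.

Call a pair of $cd$-monomials $(u,v)$ {\em admissible} if $u$ does not
end with $c$, $v$ does not begin with $c$, and $k=n-\deg u-\deg v$ is
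non-negative. For such a pair define a $cd$-polynomial of degree $k$:
\[ \Psi_{u,v}=\sum_{\deg w=k}[uwv]\,w. \]
Ehrenborg's theorem says that if $\Lambda$ is the face lattice of a
polytope, then $\Psi_{u,v}$ satisfies every homogeneous linear
inequality that holds for the $cd$-indices of $k$-dimensional
polytopes. The conjecture is the same statement with Gorenstein*
lattices of ranks $n+1$ and $k+1$ in place of polytopes.

The most basic inequalities in rank $k+1$ say that there are at least
$k+1$ atoms and at least $k+1$ coatoms. Our main result is that they
can be lifted on both sides at once.

\begin{theorem}\label{thm-main}
Let $\Lambda$ be a lattice that is Gorenstein* over $\FF_2$, and let
$(u,v)$ be admissible with $k\geq 2$. Then
\[ [u\,dc^{k-2}\,v]\geq (k-1)\,[u\,c^k\,v],\qquad
   [u\,c^{k-2}d\,v]\geq (k-1)\,[u\,c^k\,v]. \]
\end{theorem}

The proof also gives the whole conjecture in low degree.

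\begin{corollary}\label{cor-main}
Let $\Lambda$ be as above, and let $(u,v)$ be admissible with
$k\leq 3$. Then $\Psi_{u,v}$ satisfies every homogeneous linear
inequality that holds for the $cd$-indices of Gorenstein* lattices of
rank $k+1$.
\end{corollary}

On one side we can lift many more inequalities. For
$S\subseteq\{1,\ldots,k\}$, let $\beta_S$ be the number of permutations
of $k+1$ letters with ascent set $S$. These are the flag $h$-numbers of
the Boolean lattice of rank $k+1$.

\begin{theorem}\label{thm-one}
Let $\Lambda$ be as above, and let $(u,v)$ be admissible with $u=1$ or
$v=1$. Then for every $S\subseteq\{1,\ldots,k\}$ the coefficient of
$w_S$ in $\Psi_{u,v}$ is at least $\beta_S\,[u\,c^k\,v]$.
\end{theorem}

For example, $S=\{1,\ldots,i\}$ with $0<i<k$ gives
\[ [c^{i-1}dc^{k-i-1}v]\geq \Big(\binom{k}{i}-1\Big)[c^kv]. \]
The Boolean lattice with $u=v=1$ gives equality in both theorems.

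These results fall short of the full conjecture in two respects. We do
not lift arbitrary inequalities of degree $k\geq 4$. We also do not
treat lattices that are Gorenstein* over $\RR$ but have $2$-torsion in
the homology of some interval.

The idea is to realize $\Psi_{u,v}$ by linear algebra on the chains
that pass through the $k$ middle ranks of $\Lambda$. For this we use a
self-dual version of the operations $C$ and $D$ on sheaves from
\cite{K}, applied at both ends of the lattice. The bilinear forms that
appear are anisotropic modulo $2$. The use of generic anisotropy in
characteristic $2$ is due to Papadakis and Petrotou \cite{PP}, who
introduced it for face rings of simplicial spheres. Anisotropy implies
Theorem~\ref{thm-one}. For Theorem~\ref{thm-main} we return to
characteristic zero and estimate the rank of a sparse matrix by scaling
it, following \cite{BDWY, DGOS}.

\section{Coefficient systems}\label{sec-systems}

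From now on $\Lambda$ is a lattice that is Gorenstein* over $\FF_2$.
Each interval of length two has exactly two middle elements. Replacing
one element of a saturated chain by the other possible choice is called
a {\em flip}. The order complexes of open intervals are
Cohen--Macaulay, so any two maximal chains of an interval are connected
by flips. They are also rational homology spheres, hence orientable.
Orienting each interval $(\hat0,\tau)$, we get signs
$\epsilon(\sigma,\tau)=\pm1$ on the covering relations such that
\begin{equation}\label{eq-sign}
\epsilon(\sigma,\pi)\epsilon(\pi,\tau)+
\epsilon(\sigma,\pi')\epsilon(\pi',\tau)=0
\end{equation}
for every interval $\{\sigma,\pi,\pi',\tau\}$ of length two.

We work over the discrete valuation ring
$\cO=\ZZ[t_1,\ldots,t_N]_{(2)}$. We adjoin new variables whenever they
are needed, and extend scalars without changing the notation. All
modules are finitely generated. A {\em form} is a symmetric bilinear
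form. Over a field, a form $Q$ is {\em anisotropic} if $Q(x,x)\neq0$
for all $x\neq0$. A form on a free $\cO$-module that is anisotropic
modulo $2$ is unimodular.

\begin{lemma}\label{lem-anis}
Let $Q_1,\ldots,Q_m$ be anisotropic forms over a field $\Bbbk$ of
characteristic $2$. Then $t_1Q_1\oplus\cdots\oplus t_mQ_m$ is
anisotropic over $\Bbbk(t_1,\ldots,t_m)$. In particular, anisotropic
forms stay anisotropic when variables are adjoined.
\end{lemma}

\begin{proof}
After clearing denominators, a vector has components
$x_i=\sum_\mu x_{i,\mu}t^\mu$ with $x_{i,\mu}$ defined over $\Bbbk$.
The value of the form on it is
$\sum_{i,\mu}Q_i(x_{i,\mu},x_{i,\mu})\,t_it^{2\mu}$, and the monomials
$t_it^{2\mu}$ are distinct.
\end{proof}

Let $R_p,\ldots,R_q$ be submodules of a free module $V$. We say that
this family is {\em split} if $V$ has a basis such that each $R_s$ is
spanned by a subset of it. To a basis vector attach the word whose
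letter in position $s$, for $p\leq s\leq q$, is $a$ if the vector lies
in $R_s$ and $b$ otherwise. The sum of these words is the {\em
polynomial} of the family. Write $h_S$ for its coefficients and put
\[ V_S=\bigcap_{s\notin S}R_s. \]
Then $V_S$ has rank $\sum_{T\subseteq S}h_T$. Hence the polynomial does
not depend on the basis. A bar over a polynomial denotes the exchange
of $a$ and $b$.

\begin{lemma}\label{lem-split}
Let $R_p,\ldots,R_q\subseteq V$ be split, with polynomial $Xa+Yb$.
\begin{enumerate}
\item The submodules $R_s\cap R_q$, $s<q$, form a split family in
$R_q$, with polynomial $X$.
\item Suppose that $V$ has a unimodular form such that $R_s^\perp=R_s$
for $s<q$ and $R_q\subseteq R_q^\perp$. Then the images of
$R_s\cap R_q^\perp$, $s<q$, form a split family in $R_q^\perp/R_q$,
with polynomial $\bar Y-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the basis vectors that lie in $R_q$.

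For (2), the dual basis shows that $R_p,\ldots,R_{q-1},R_q^\perp$ is
split, with polynomial $\bar Ya+\bar Xb$. By (1), the family
$R_s\cap R_q^\perp$ in $W=R_q^\perp$ is split, with polynomial
$\bar Y$. The coordinate projection $V\to R_q$ maps each $R_s$ into
itself. Its restriction to $W$ therefore decomposes this family as the
direct sum of the family in (1) and the family in (2).

It remains to see that the two summands are split. For each $S$ the
module $W_S/\sum_{T\subsetneq S}W_T$ is free, hence so are its two
summands. Choose bases of these and lift them to the corresponding
summands of $W_S$. The vectors so chosen for all subsets of $S$
generate $W_S$, and their number is the rank of $W_S$. Thus they form a
basis of $W_S$ for every $S$, which proves the claim.
\end{proof}

An {\em upper system} $F$ of rank $q$, where $2\leq q\leq n$, is given
by:
\begin{itemize}
\item For each $\tau$ of rank $q$, a free $\cO$-module $F_\tau$ with a
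form $Q_\tau$ that is anisotropic modulo $2$.
\item For each $\pi$ of rank $q-1$, a direct summand
$F_\pi\subseteq\bigoplus_{\tau>\pi}F_\tau$ such that
$F_\pi\subseteq F_\pi^\perp$ for the form
$\bigoplus_\tau\epsilon(\pi,\tau)Q_\tau$.
\end{itemize}
The system is {\em self-dual} if $F_\pi=F_\pi^\perp$ for all $\pi$.
Reversing the order of $\Lambda$ gives the notion of a {\em lower
system} $E$ of rank $p$. It has modules with forms at the elements of
rank $p$, and direct summands at the elements of rank $p+1$.

Given $E$ and $F$ with $p<q$, let
\[ V(E,F)=\bigoplus_\gamma E_{\gamma_p}\otimes F_{\gamma_q}, \]
where $\gamma=(\gamma_p<\cdots<\gamma_q)$ runs over the chains with
$\rho(\gamma_s)=s$. We view its elements as functions of $\gamma$. For
$p<s<q$, let $R_s$ consist of the functions that are invariant under
flips at rank $s$. At the two ends put
\[ R_p=\bigoplus_{\gamma_{p+1}<\cdots<\gamma_q}
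   E_{\gamma_{p+1}}\otimes F_{\gamma_q},\qquad
   R_q=\bigoplus_{\gamma_p<\cdots<\gamma_{q-1}}
   E_{\gamma_p}\otimes F_{\gamma_{q-1}}. \]
We call the pair $(E,F)$ split if this family is split, and then write
$\Psi(E,F)$ for its polynomial.

Give the summand indexed by $\gamma$ the tensor product form,
multiplied by the sign $\prod_{p\leq s<q}\epsilon(\gamma_s,\gamma_{s+1})$.
The orthogonal sum is a unimodular form on $V(E,F)$. By
(\ref{eq-sign}) we have $R_s^\perp=R_s$ for $p<s<q$. This also holds
for $s=p$ if $E$ is self-dual, and for $s=q$ if $F$ is self-dual.

The trivial upper system $F^0$ has rank $n$. Its modules are
$F_\tau=\cO$ with the form $\epsilon(\tau,\hat1)xy$, and $F_\pi$ is the
diagonal in $\cO^2$. It is self-dual. The trivial lower system $E^0$ of
rank $1$ is defined in the same way.

\begin{lemma}\label{lem-start}
The pair $(E^0,F^0)$ is split, and $\Psi(E^0,F^0)=\Psi_\Lambda$.
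\end{lemma}

\begin{proof}
Here $V$ is the module of functions on maximal chains, and $V_S$
consists of the functions that depend only on the ranks in $S$. So
$V_S$ has rank $f_S$, and we only need to find a basis.

The face ring over $\FF_2$ of the order complex of $(\hat0,\hat1)$ is
Cohen--Macaulay by Reisner's theorem. It is therefore a free module
over $\FF_2[\theta_1,\ldots,\theta_n]$, where $\theta_s$ is the sum of
the elements of rank $s$ \cite{S}. Grade the ring by $\ZZ^n$ using the
ranks. Its component of degree $(1,\ldots,1)$ is the space of functions
on maximal chains, and the multiples of $\theta_s$ in this component
are the functions invariant under flips at rank $s$. Take a homogeneous
basis of the free module, and multiply each basis element of squarefree
degree $S$ by $\prod_{s\notin S}\theta_s$. This gives the required
basis modulo $2$. Lift each of these functions to a function that
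depends on the same ranks, and apply Nakayama's lemma to $V$ and to
each $R_s$.
\end{proof}

A $cd$-polynomial $\Psi$ of degree $m$ can be written uniquely as a
multiple of $c^m$ plus $\sum_j\Psi^{(j)}dc^j$, with $cd$-polynomials
$\Psi^{(j)}$.

\begin{proposition}\label{prop-reduce}
Let $F$ be a self-dual upper system of rank $q$ such that $(E^0,F)$ is
split. Let $j\geq0$ and $q'=q-j-2\geq2$. There is a self-dual upper
system $F'$ of rank $q'$ with the following property. If $E$ is a
self-dual lower system of rank $p<q'$ and $(E,F)$ is split, then
$(E,F')$ is split. If moreover $\Psi(E,F)$ is a $cd$-polynomial, then
\[ \Psi(E,F')=\Psi(E,F)^{(j)}. \]
\end{proposition}

\begin{proof}
We use two operations, each of which lowers the rank of an upper system
by one. Suppose that the current system has rank $r\geq3$, and let
$\sigma,\pi,\tau$ denote elements of ranks $r-2$, $r-1$, $r$.

For the first operation, adjoin a variable $t_\tau$ for each $\tau$,
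and give $F_\pi$ the restriction of the form
$\bigoplus_\tau t_\tau\epsilon(\pi,\tau)Q_\tau$. Since $F_\pi$ is a
direct summand, this form is anisotropic modulo $2$ by
Lemma~\ref{lem-anis}. Define $F_\sigma\subseteq\bigoplus_{\pi>\sigma}F_\pi$
by the equations
\begin{equation}\label{eq-glue}
x_\pi(\tau)=x_{\pi'}(\tau),
\end{equation}
one for each interval $\{\sigma,\pi,\pi',\tau\}$. This is a direct
summand, and $F_\sigma\subseteq F_\sigma^\perp$ by (\ref{eq-sign}). We
get an upper system of rank $r-1$. The family in $V(E,F)$ is replaced
by the family in Lemma~\ref{lem-split}(1).

We record one more property of this system. Modulo $2$, the value of
the form on a vector $x\in\bigoplus_{\pi>\sigma}F_\pi$ is
\[ \sum_{\tau>\sigma}t_\tau\,
   Q_\tau\big(x_\pi(\tau)+x_{\pi'}(\tau),\,x_\pi(\tau)+x_{\pi'}(\tau)\big). \]
By Lemma~\ref{lem-anis} this vanishes only if (\ref{eq-glue}) holds
modulo $2$. In the split family for $E^0$, forming $R_{r-1}\cap R_r$
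commutes with reduction modulo $2$. This intersection is a direct sum
of copies of the modules $F_\sigma$, in which every $\sigma$ occurs.
Hence the solutions of (\ref{eq-glue}) modulo $2$ all come from
$F_\sigma$, and
\begin{equation}\label{eq-iso}
\text{every isotropic vector modulo $2$ lies in $F_\sigma/2F_\sigma$.}
\end{equation}

The second operation is applied only to a system just produced by the
first. We again call its rank $r$. The new modules are
$F'_\pi=F_\pi^\perp/F_\pi$ with the induced forms. They are anisotropic
modulo $2$ by (\ref{eq-iso}). For each $\sigma$ consider the module
$\bigoplus_{\sigma<\pi<\tau}F_\tau$. It contains the submodule $L$ of
flip-invariant functions and the submodule $I=\bigoplus_\pi F_\pi$,
with $L=L^\perp$ and $I\subseteq I^\perp$. Let $F'_\sigma$ be the image
of $L\cap I^\perp$ in $I^\perp/I=\bigoplus_\pi F'_\pi$.

With these definitions the family in $V(E,F)$ is replaced by the family
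in Lemma~\ref{lem-split}(2), so it is split. Taking $E=E^0$, we see
that each $F'_\sigma$ is a direct summand. Over the fraction field we
have
\[ \big((L\cap I^\perp)+I\big)^\perp=(L+I)\cap I^\perp=(L\cap I^\perp)+I. \]
Hence $F'$ is a self-dual upper system.

Now apply the first operation $j+1$ times and the second once. On
polynomials the first operation is $Xa+Yb\mapsto X$. It sends
$\Phi_1c+\Phi_2d$ to $\Phi_1+\Phi_2b$, and it kills all words that end
with $b$. After $j+1$ steps a $cd$-polynomial $\Psi$ has therefore
become $\Phi+\Psi^{(j)}b$, for some $cd$-polynomial $\Phi$. The second
operation is $Xa+Yb\mapsto\bar Y-X$. Since $cd$-polynomials are fixed
by the bar, it kills $\Phi$ and sends $\Psi^{(j)}b$ to $\Psi^{(j)}$.
\end{proof}

\begin{corollary}\label{cor-model}
Let $(u,v)$ be admissible with $k\geq2$. There is a split pair $(E,F)$
of self-dual systems, of ranks $p=\deg u+1$ and $q=\deg u+k$, such that
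$\Psi(E,F)=\Psi_{u,v}$. If $u=1$, we can take $E=E^0$.
\end{corollary}

\begin{proof}
The monomial $v$ is a product of factors $dc^j$. Start with
Lemma~\ref{lem-start} and remove these factors from right to left by
Proposition~\ref{prop-reduce}. This gives $F$. Then remove the factors
$c^jd$ of $u$ from left to right, using the proposition for the
opposite lattice. At each stage the lower system forms a split pair
both with $F^0$ and with $F$.
\end{proof}

\section{Anisotropic cycles}\label{sec-cycles}

In this section vector spaces are finite dimensional over a field of
characteristic $2$. Fix $1\leq k\leq n$, and suppose that each $\tau$
of rank $k$ is given a vector space $F_\tau$ with an anisotropic form
$Q_\tau$. A subspace $H\subseteq\bigoplus_\tau F_\tau$ is a {\em space
of cycles} if
\begin{equation}\label{eq-cycle}
\sum_{\tau>\pi}Q_\tau(h_\tau,h'_\tau)=0
\end{equation}
for all $h,h'\in H$ and all $\pi$ of rank $k-1$.

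Consider functions on the chains $\gamma=(\gamma_1<\cdots<\gamma_k)$,
$\rho(\gamma_s)=s$, with values in $F_{\gamma_k}$. They are paired by
\[ \langle f,g\rangle=\sum_\gamma Q_{\gamma_k}(f(\gamma),g(\gamma)). \]
For $S\subseteq\{1,\ldots,k\}$, let $H_S$ be the span of the functions
$y(\gamma)h_{\gamma_k}$, where $h\in H$ and $y$ is a scalar function of
the elements $\gamma_s$, $s\in S$. Then
\begin{equation}\label{eq-orth}
\langle H_A,H_B\rangle=0\quad\text{if } A\cup B\neq\{1,\ldots,k\}.
\end{equation}
Indeed, if a rank $s<k$ is missing from $A\cup B$, then the terms
cancel in pairs under the flip at rank $s$. If the rank $k$ is missing,
we use (\ref{eq-cycle}). Let $r_S(H)$ be the rank of the pairing
between $H_S$ and $H_{S^c}$.

For an atom $\nu$, let $H^\nu$ be the image of $H$ in
$\bigoplus_{\tau\geq\nu}F_\tau$. If $k\geq2$, this is a space of cycles
on the lattice $[\nu,\hat1]$. We label the ranks in this interval by
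$2,\ldots,k$, as in $\Lambda$.

\begin{proposition}\label{prop-rank}
Every space of cycles satisfies $r_S(H)\geq\beta_S\dim H$.
\end{proposition}

The proof compares $\Lambda$ with a pyramid over $[\nu,\hat1]$ by
taking joins with $\nu$, as in \cite{EK}.

\begin{proof}
We use induction on $k$ and then on $\dim H$. Both sides are unchanged
when $S$ is replaced by $S^c$, so we may assume that $k\in S$. If
$k=1$ and $h_\tau\neq0$, then $h$ pairs nontrivially with its component
at $\tau$, by anisotropy. Hence $r_S(H)=\dim H$.

Let $k\geq2$ and $H\neq0$. Choose an atom $\nu$ with $H^\nu\neq0$, and
let $H'$ be the kernel of $H\to H^\nu$. For $1\leq t\leq k$, say that
an element $\sigma$ of rank $s$ is {\em $t$-good} if
\begin{itemize}
\item $s<t$ and $\sigma\vee\nu$ has rank $s+1$, or
\item $s\geq t$ and $\sigma\geq\nu$.
\end{itemize}
Joining with $\nu$ sends a chain $\gamma$ of $t$-good elements to a
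chain $\nu=\eta_1<\eta_2<\cdots<\eta_k$. For $t\geq2$, both
$\gamma_{t-1}$ and $\gamma_t$ go to $\eta_t$. This map is a bijection.
Indeed, given $\eta$, we must take $\gamma_s=\eta_s$ for $s\geq t$. For
$s<t$, starting from $\gamma_0=\hat0$, we must take $\gamma_s$ to be
the middle element of $[\gamma_{s-1},\eta_{s+1}]$ other than $\eta_s$.
This element is not above $\nu$, because $\gamma_{s-1}\vee\nu=\eta_s$.
Hence $\gamma_s\vee\nu=\eta_{s+1}$, as required.

Let $T$ be the set of $t\in S$ with $t-1\notin S$. For $t\in T$, let
$U_t\subseteq H_S$ be spanned by the functions $y(\gamma)h_{\gamma_k}$
of the following kind. The scalar $y(\gamma)$ is zero unless $\gamma_s$
is $t$-good for all $s\in S$, and in that case it is an arbitrary
function of the joins $\gamma_s\vee\nu$, $s\in S$. Define
$U'_t\subseteq H_{S^c}$ in the same way, with $S^c$ in place of $S$.

Functions in $U_t$ are supported on chains with $\gamma_t\geq\nu$. So
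$U_t$ is orthogonal to $H'_{S^c}$. It is also orthogonal to $U'_{t'}$
for $t'>t$, because functions in $U'_{t'}$ are supported on chains with
$\gamma_{t'-1}\not\geq\nu$. The pairing between the spaces $U_t,H'_S$
and the spaces $U'_t,H'_{S^c}$ is thus block triangular, and
\[ r_S(H)\geq r_S(H')+\sum_{t\in T}m_t, \]
where $m_t$ is the rank of the pairing between $U_t$ and $U'_t$.

By the bijection above, $m_t$ is the rank of the pairing between
$H^\nu_{A}$ and $H^\nu_{B}$. Here $A=A_t$ and $B=B_t$ are the subsets
of $\{2,\ldots,k\}$ obtained from $S$ and $S^c$ by adding one to each
$s<t$, and by omitting $1$ when $t=1$. If $t=1$, then $A$ and $B$ are
complementary, so $m_1=r_A(H^\nu)$. If $t\geq2$, then $A$ and $B$ cover
$\{2,\ldots,k\}$ and have only $t$ in common. The subspaces
$H^\nu_{A\setminus t}\subseteq H^\nu_A$ and
$H^\nu_{B\setminus t}\subseteq H^\nu_B$ are orthogonal by
(\ref{eq-orth}), and therefore
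\[ m_t\geq r_A(H^\nu)+r_{A\setminus t}(H^\nu). \]

Finally, consider a permutation of $k+1$ letters with ascent set $S$.
Since $k\in S$, its smallest letter is not the last one, so it stands
in a position $t\in T$. Delete this letter and label the remaining gaps
by $2,\ldots,k$. For $t=1$ this gives, once each, the permutations of
$k$ letters with ascent set $A_1$. For $t\geq2$ it gives, once each,
those with ascent set $A_t$ or $A_t\setminus t$. By induction on $k$ we
get $\sum_tm_t\geq\beta_S\dim H^\nu$. By induction on the dimension,
$r_S(H')\geq\beta_S\dim H'$.
\end{proof}

\begin{corollary}\label{cor-atoms}
Every space of cycles satisfies $\sum_\nu\dim H^\nu\geq(k+1)\dim H$,
where the sum is over the atoms.
\end{corollary}

\begin{proof}
The left side is $\dim H_{\{1\}}$. By (\ref{eq-orth}), the subspace
$H_\emptyset\simeq H$ of $H_{\{1\}}$ is orthogonal to $H_{\{1\}^c}$.
Now apply the proposition with $\beta_{\{1\}}=k$.
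\end{proof}

We can now prove Theorem~\ref{thm-one}. It is trivial for $k\leq1$.
Passing to the opposite lattice reverses all words, so we may assume
that $u=1$. Take the pair $(E^0,F)$ of Corollary~\ref{cor-model} and
reduce it modulo $2$. The family remains split, with the same
polynomial, and $R_s^\perp=R_s$ for all $s$. The orthogonal complement
of $V_{S^c}$ is $\sum_{s\in S}R_s$. So the rank of the pairing between
$V_S$ and $V_{S^c}$ is the coefficient of $w_S$ in $\Psi_{1,v}$. The
space $H=V_\emptyset$ has dimension $[c^kv]$. Its elements are
invariant under flips at all ranks less than $k$, hence they depend on
$\gamma_k$ only. They satisfy (\ref{eq-cycle}) because
$F_\pi=F_\pi^\perp$. Since $H_S\subseteq V_S$ and
$H_{S^c}\subseteq V_{S^c}$, the theorem follows from
Proposition~\ref{prop-rank}.

\section{Lifting on both sides}\label{sec-both}

When $u$ and $v$ are both nontrivial, an element of $V_\emptyset$
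depends on both ends of a chain, and the triangular argument of the
previous section no longer applies. We replace it with an estimate over
$\CC$.

Say that a subspace $V\subseteq\bigoplus_iW_i$ of a finite dimensional
vector space is {\em $k$-spread} if every subspace $U\subseteq V$
satisfies
\[ \sum_i\dim p_i(U)\geq k\dim U, \]
where $p_i$ is the projection to $W_i$.

\begin{proposition}\label{prop-graph}
Consider a finite bipartite graph without $4$-cycles, and write $x$ and
$y$ for vertices on its two sides. Let $W_{xy}$ be a finite dimensional
complex vector space for each edge. Suppose that for each $x$ we have a
$k$-spread subspace $V_x\subseteq\bigoplus_yW_{xy}$, where $k\geq1$,
and for each $y$ a $2$-spread subspace
$V_y\subseteq\bigoplus_xW_{xy}$. Then the intersection $H$ of
$\bigoplus_xV_x$ and $\bigoplus_yV_y$ satisfies
\[ (k+1)\dim H\leq\sum_x\dim V_x. \]
\end{proposition}

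The proof is modeled on the rank bounds for design matrices in
\cite{BDWY, DGOS}. For the scaling step we use a theorem of King
\cite[Section~6]{Ki}. Let $M$ be a finite dimensional complex
representation of a quiver, with maps $\phi_\alpha$. Let $\theta_z$ be
integers indexed by the vertices. Suppose that
$\sum_z\theta_z\dim M'_z$ is zero for $M'=M$ and positive for every
proper nonzero subrepresentation $M'$. Then the spaces $M_z$ have
Hermitian inner products such that at each vertex
\[ \sum_{\alpha\text{ into }z}\phi_\alpha\phi_\alpha^*-
   \sum_{\alpha\text{ out of }z}\phi_\alpha^*\phi_\alpha=\theta_z\Id. \]

\begin{proof}
Direct each edge from $x$ to $y$. Let $M_x=V_x$ and
$M_y=(\bigoplus_xW_{xy})/V_y$, and let $\phi_{xy}$ be the composition
$M_x\to W_{xy}\to M_y$. Then $H$ is the kernel of the total map
$\phi:\bigoplus_xM_x\to\bigoplus_yM_y$.

To any representation of this quiver we attach three numbers: the total
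dimension $N$ at the vertices $x$, the total dimension $r$ at the
vertices $y$, and the sum $D$ of the ranks of the maps $\phi_{xy}$. Let
$U$ be a subrepresentation of $M$, and let $U_{xy}$ be the projection
of $U_x$ to $W_{xy}$. Since $V_y$ is $2$-spread, it meets
$\bigoplus_xU_{xy}$ in a subspace of at most half the dimension. Hence
$2\dim U_y\geq\sum_x\dim U_{xy}$. Since $V_x$ is $k$-spread, we
conclude that the numbers of $U$ satisfy
\begin{equation}\label{eq-sub}
2r\geq D,\qquad 2r\geq kN.
\end{equation}

Among the nonzero subrepresentations of $M$ with the largest ratio
$N/(N+r)$, choose one of least dimension, and repeat this in the
quotient. We get a filtration of $M$. Let $N_j,r_j,D_j$ be the numbers
of its $j$-th graded piece, and put $s_j=N_j/r_j$. By construction and
by (\ref{eq-sub}),
\begin{equation}\label{eq-slopes}
2/k\geq s_1\geq s_2\geq\cdots\geq0,\qquad
D_1+\cdots+D_j\leq2(r_1+\cdots+r_j).
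\end{equation}
The dimension of $H$ is at most the sum of the dimensions of the
kernels of $\phi$ on the graded pieces.

Fix a graded piece with $N_j>0$, and drop the index $j$. King's theorem
applies to it with $\theta_x=-r$ and $\theta_y=N$. After rescaling the
inner products we have
\[ \sum_y\phi_{xy}^*\phi_{xy}=\Id,\qquad
   \sum_x\phi_{xy}\phi_{xy}^*=s\Id. \]
The Hermitian operator $G=\phi^*\phi$ has identity blocks on the
diagonal, so $\tr G=N$. Two distinct vertices $x,x'$ have at most one
common neighbor $y$, and the corresponding block of $G$ is
$\phi_{xy}^*\phi_{x'y}$. For fixed $y$, the Hilbert--Schmidt norms
satisfy
\[ \sum_{x,x'}\|\phi_{xy}^*\phi_{x'y}\|^2=
   \Big\|\sum_x\phi_{xy}\phi_{xy}^*\Big\|^2=s^2\dim M_y. \]
Let $\lambda_1,\ldots,\lambda_D$ be the nonzero eigenvalues of all the
operators $\phi_{xy}^*\phi_{xy}$. Their sum is $N=sr$. Summing over $y$
and removing the terms with $x=x'$, we get
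\[ \tr G^2=N+s^2r-\sum_i\lambda_i^2
   =N+\sum_i\lambda_i(s-\lambda_i)\leq N+\frac{s^2D}{4}. \]
It follows that
\[ \dim\ker G\leq\tr\Big(\Id-\frac{k}{k+1}G\Big)^2
   \leq\frac{1}{(k+1)^2}\Big(N+\frac{k^2s^2D}{4}\Big). \]
This bound is trivially true for the pieces with $N=0$.

Summation by parts and (\ref{eq-slopes}) give
\[ \sum_js_j^2D_j\leq2\sum_js_j^2r_j=2\sum_js_jN_j\leq\frac4k\sum_jN_j. \]
Adding the bounds for all graded pieces, we obtain
$\dim H\leq\sum_jN_j/(k+1)$.
\end{proof}

Let $(u,v)$ be admissible with $k\geq2$, and take the pair $(E,F)$ of
Corollary~\ref{cor-model}. We write $x$ for elements of rank $p$ and
$y$ for elements of rank $p+1$. For an element $z$ of either rank, let
$F(z)$ be the module of all $h\in\bigoplus_{\tau\geq z}F_\tau$ such
that $(h_\tau)_{\tau>\pi}\in F_\pi$ for every $\pi\geq z$ of rank
$q-1$. Restriction embeds $F(x)$ in $\bigoplus_{y>x}F(y)$. Embed the
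fraction field $K$ of $\cO$ in $\CC$.

\begin{lemma}\label{lem-spread}
After extending scalars to $\CC$, the subspace
$F(x)\subseteq\bigoplus_{y>x}F(y)$ is $k$-spread, and the subspace
$E_y\subseteq\bigoplus_{x<y}E_x$ is $2$-spread. The same holds after
tensoring either inclusion with a finite dimensional vector space.
\end{lemma}

\begin{proof}
First let $U$ be a subspace of $F(x)\otimes K$. Its intersection with
$\bigoplus_{\tau\geq x}F_\tau$ is a direct summand. The reduction of
this summand modulo $2$ has the same dimension as $U$, and it is a
space of cycles on the lattice $[x,\hat1]$, in which the elements
$\tau$ have rank $k-1$. The rank of a projection cannot increase under
reduction. So Corollary~\ref{cor-atoms} shows that $F(x)$ is $k$-spread
over $K$. The same corollary, for the opposite of the lattice
$[\hat0,y]$ and elements of rank one in it, shows that $E_y$ is
$2$-spread over $K$.

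Over $\CC$, the function $U\mapsto\sum_i\dim p_i(U)-k\dim U$ is
submodular. Hence there is a largest subspace on which it attains its
minimum. This subspace is invariant under all automorphisms of $\CC$
over $K$, so it is defined over $K$. Thus a subspace that is $k$-spread
over $K$ is $k$-spread over $\CC$.

Finally, a subspace $U$ of $V^{\oplus m}$ has a filtration whose graded
pieces $U_1,\ldots,U_m$ are subspaces of $V$, and
$\dim p_i(U)\geq\sum_l\dim p_i(U_l)$. This gives the last statement.
\end{proof}

Since $\Lambda$ is a lattice, the graph of covering relations $x<y$ has
no $4$-cycles. Working over $\CC$, put
\[ W_{xy}=E_x\otimes F(y),\qquad V_x=E_x\otimes F(x),\qquad
   V_y=E_y\otimes F(y). \]
The maximal chains of an interval are connected by flips, so inside
$V(E,F)$ we have
\[ \bigoplus_{x<y}W_{xy}=\bigcap_{s\geq p+2}R_s,\qquad
   \bigoplus_xV_x=\bigcap_{s\geq p+1}R_s,\qquad
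   H=\bigcap_{s\geq p}R_s. \]
The polynomial of the family is $\Psi_{u,v}$. Therefore
\[ \dim H=[uc^kv],\qquad \sum_x\dim V_x=2[uc^kv]+[udc^{k-2}v]. \]
Proposition~\ref{prop-graph} and Lemma~\ref{lem-spread} now give the
first inequality of Theorem~\ref{thm-main}. The second is the first for
the opposite lattice.

For Corollary~\ref{cor-main} it is enough to show that $\Psi_{u,v}$
lies in the closed convex cone spanned by the $cd$-indices of
$k$-dimensional polytopes. For $k\leq1$ this is the non-negativity
theorem of \cite{K}. An $m$-gon has $cd$-index $c^2+(m-2)d$, so the
case $k=2$ follows from Theorem~\ref{thm-main}.

For $k=3$, write $\Psi_{u,v}=e_0c^3+e_1dc+e_2cd$. The tetrahedron, the
simplicial polytopes and the simple polytopes show that the cone
contains the vectors $(e_0,e_1,e_2)=(1,2,2)$, $(0,1,2)$ and $(0,2,1)$.
These span the cone defined by
\[ e_0\geq0,\qquad 2e_2\geq e_1+2e_0,\qquad 2e_1\geq e_2+2e_0. \]
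The first inequality holds because $e_0=\dim H$. By
Lemma~\ref{lem-spread} we have $\sum\dim W_{xy}\geq3\sum\dim V_x$, that
is, $4e_0+2e_1+2e_2\geq3(2e_0+e_1)$. This is the second inequality. The
third follows by passing to the opposite lattice, and
Corollary~\ref{cor-main} is proved.

\begin{thebibliography}{BDWY}

\bibitem[BDWY]{BDWY} B.~Barak, Z.~Dvir, A.~Wigderson and A.~Yehudayoff,
{\em Fractional Sylvester--Gallai theorems}, Proc.\ Natl.\ Acad.\ Sci.\
USA {\bf 110} (2013), 19213--19219.

\bibitem[BK]{BK} M.~Bayer and A.~Klapper, {\em A new index for
polytopes}, Discrete Comput.\ Geom.\ {\bf 6} (1991), 33--47.

\bibitem[BE]{BE} L.~Billera and R.~Ehrenborg, {\em Monotonicity of the
$cd$-index for polytopes}, Math.\ Z.\ {\bf 233} (2000), 421--441.

\bibitem[DGOS]{DGOS} Z.~Dvir, A.~Garg, R.~Oliveira and J.~Solymosi,
{\em Rank bounds for design matrices with block entries and geometric
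applications}, Discrete Anal.\ (2018), Paper No.~5.

\bibitem[E]{E} R.~Ehrenborg, {\em Lifting inequalities for polytopes},
Adv.\ Math.\ {\bf 193} (2005), 205--222.

\bibitem[EK]{EK} R.~Ehrenborg and K.~Karu, {\em Decomposition theorem
for the $cd$-index of Gorenstein* posets}, J.\ Algebraic Combin.\
{\bf 26} (2007), 225--251.

\bibitem[K]{K} K.~Karu, {\em The $cd$-index of fans and posets},
Compos.\ Math.\ {\bf 142} (2006), 701--718.

\bibitem[Ki]{Ki} A.~King, {\em Moduli of representations of
finite-dimensional algebras}, Quart.\ J.\ Math.\ Oxford (2) {\bf 45}
(1994), 515--530.

\bibitem[PP]{PP} S.~Papadakis and V.~Petrotou, {\em The characteristic
2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem[S]{S} R.~Stanley, {\em Combinatorics and commutative algebra},
second edition, Birkh\"auser, Boston, 1996.

\end{thebibliography}
\end{document}
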